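\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\textup{\texttt{#1}}}
\newcommand{\ds}{\mathcal{D}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}

\begin{document}

\title{Contracting a Minor-Free Graph in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic data structure that maintains a $K_h$-minor-free graph with $n$ vertices and $m$ edges under contractions and deletions in $O(n+m)$ total time, for every $h\le\log^{O(1)}n$. It reports self-loops and parallel edges as they appear, and answers adjacency, degree and neighbor queries in $O(1)$ worst-case time. For arbitrary $h$ we obtain $O((n+m)\log h)$ expected total time with the same query time.

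A linear bound was previously known for planar graphs (Holm et al., ESA 2017), with randomization when adjacency queries are required. Beyond planar graphs, the best bound we know of was $O((n+m)\log n)$.
\end{abstract}

\section{Introduction}

Many graph algorithms shrink their input by contracting edges, and choose each edge by looking at the graph obtained so far. They need to know which vertices are now adjacent, and which edges have just become parallel or turned into self-loops. The usual solution moves the edges of the smaller endpoint to the larger one and finds duplicates by hashing. On a graph with $n$ vertices and $m$ edges this takes $O((n+m)\log n)$ expected time in total.

Holm, Italiano, Karczmarz, Łącki, Rotenberg and Sankowski~\cite{HIKLRS} removed the logarithm for planar graphs. Their data structure has constant query time and $O(n+m)$ total update time. The update bound holds in expectation if adjacency queries are supported.

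Planar graphs are only one of the classes closed under contraction and deletion. Every proper class of this kind excludes some clique $K_h$ as a minor, and every graph excludes $K_{n+1}$. It is therefore natural to ask how the cost of contractions depends on $h$.

\paragraph{Our Results.}
We show that the cost is linear, with no factor depending on $h$, as long as $h$ is polylogarithmic in $n$. For larger $h$ it grows at most like $\log h$. All the data structures in the table below use linear space and answer adjacency queries in $O(1)$ worst-case time.

\begin{center}
\begin{tabular}{llll}
\hline
Graphs & Total update time & Guarantee & Reference\\
\hline
arbitrary & $O((n+m)\log n)$ & expected & folklore\\
planar & $O(n+m)$ & expected & \cite{HIKLRS}\\
$K_h$-minor-free, $h\le\log^{O(1)}n$ & $O(n+m)$ & deterministic & Theorem~\ref{thm:main}(a)\\
$K_h$-minor-free, any $h$ & $O((n+m)\log h)$ & expected & Theorem~\ref{thm:main}(b)\\
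\hline
\end{tabular}
\end{center}

We support all the operations of~\cite{HIKLRS}, as well as edge and vertex deletions. The linear bound covers every proper minor-closed class, and all graphs of polylogarithmic genus or treewidth. No embedding or decomposition has to be supplied, and $h$ need not be known. The second bound improves on the folklore one whenever $h=n^{o(1)}$, and matches it when $h=n^{\Omega(1)}$.

\paragraph{Related work.}
Smaller-to-larger merging with duplicate detection is classical; see Downey, Sethi and Tarjan~\cite{DST} for its use in congruence closure. Kammer and Meintrup~\cite{KM} built on~\cite{HIKLRS} to obtain a succinct encoding of simple unlabeled planar graphs under contractions and deletions. They use hashing for adjacency queries and edge deletions, and do not track parallel edges.

If we only ask which vertices have been merged, we get union-find with unions restricted to the edges of a known graph. Gabow and Tarjan~\cite{GT} solved this in linear time for trees, and Gustedt~\cite{Gustedt} for planar graphs and several other sparse classes.

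Brodal and Fagerberg~\cite{BF} answer adjacency queries in a dynamic sparse graph by orienting its edges. Their update time has recently been improved~\cite{HW,LogStar}. These bounds are per inserted or deleted edge, whereas one contraction may change an endpoint of many edges.

Divisions of a graph into small pieces go back to Frederickson~\cite{Fre}. For fixed $h$, suitable divisions of $K_h$-minor-free graphs can be found in linear time~\cite{RW,TM,HR}, and Holm and Rotenberg~\cite{HR} used them for optimal decremental biconnectivity. The running times given there are exponential in $h$. Bonnet, Korhonen, Le, Li and Masařík~\cite{BKLLM} compute a single small separator in $h^{O(1)}n$ time. We use their algorithm as a subroutine.

\paragraph{Our Techniques.}
We take the overall layout from~\cite{HIKLRS}. The graph is divided into pieces, each with its own data structure. An edge moves to a top-level structure once both of its endpoints lie on the boundary of the division. In~\cite{HIKLRS} the graph is first given bounded degree by means of an embedding. It is then divided twice, so that every possible history of a piece can be tabulated.

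Neither step is available here. We have no embedding, and when $h$ exceeds $\log n$ a piece may be an arbitrary graph of polylogarithmic size. Such a piece is too large to tabulate and need not have small separators. Our solution has two main ingredients.

The first is a linear-time vertex merging structure for \emph{arbitrary} graphs of polylogarithmic size. It stores the adjacency matrix in a trie of constant depth whose nodes have buffers packed into words. When two vertices of similar size merge, their edges are processed in bulk, in $o(1/\log\log n)$ time each. When the sizes are very different, we spend constant time on each edge of the smaller vertex, which happens only $O(1)$ times per edge. The buffers follow Arge's buffer trees~\cite{Arge}. Simulating external-memory techniques by word packing is also a known idea, see e.g.~\cite{CP}.

The second is an algorithm that computes a division in $O(m)$ time for every $h$. The obstacle is that removing a separator may leave very many tiny components, which must be grouped into pieces with few boundary vertices. Grouping components with equal neighborhoods, as Reed and Wood~\cite{RW} do, loses a factor exponential in $h$. We instead assign each component to one of its neighbors, chosen with the help of a minor that grows as the assignment proceeds. The levels we keep on this minor are an incremental form of the familiar partition of a sparse graph by degree peeling (see e.g.~\cite{BE}).

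The remaining changes are smaller. We bound the number of top-level edges by exhibiting a single minor, where~\cite{HIKLRS} uses Euler's formula. Determinism comes from keeping all dictionaries small enough for dynamic fusion nodes~\cite{PT}, and deletions are handled lazily.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation and states the results we rely on. Section~\ref{sec:interface} lists the operations and states the main theorem, and Section~\ref{sec:apps} draws some consequences. The theorem is proved in Section~\ref{sec:main}, except that the case of unknown $h$ is left to Appendix~\ref{app:unknown}.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with multiplication and word size $\Omega(\log(n+m))$. Logarithms are binary, and $n$ is assumed to exceed a sufficiently large constant. Graphs are undirected and may have self-loops and parallel edges, unless they are called \emph{simple}. Each edge has an identifier, which it keeps when its endpoints change. We view a vertex obtained by contractions as the set of initial vertices merged into it, and name it after one of them.

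\paragraph{Minor-free graphs.}
A \emph{minor} of a graph is obtained by deleting vertices and edges and contracting edges. Throughout, $h\ge3$. We use two results on graphs with no $K_h$ minor.

\begin{lemma}[\cite{Kos,Tho}]\label{lem:density}
There is an integer $d=O(h\sqrt{\log h})$ such that every simple $K_h$-minor-free graph on $p$ vertices has at most $dp$ edges.
\end{lemma}

We fix such a $d\ge h$ and put
\[ t=d+\lceil\log n\rceil. \]

\begin{lemma}[{\cite[Theorem 2]{BKLLM}}]\label{lem:sep}
There are an absolute integer constant $a\ge1$ and a deterministic algorithm that, given $h$ and a simple graph on $p$ vertices, runs in $O(h^ap)$ time and does one of the following. It returns a set of $O(h^a\sqrt p)$ vertices whose removal leaves components with at most $2p/3$ vertices each, or it correctly reports that the graph has a $K_h$ minor.
\end{lemma}

\paragraph{Dictionaries.}
Keys and values have $O(\log n)$ bits. An \emph{edge dictionary} is a dictionary whose keys are the adjacent pairs of a changing simple graph. Ours will store only $K_h$-minor-free graphs on at most $n$ vertices. A \emph{small dictionary} is one with at most $t^{O(1)}$ keys.

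\begin{lemma}\label{lem:dict}
Both kinds of dictionaries can be implemented in linear space with $O(1)$ worst-case lookup time, and with either of the following update bounds.
\begin{enumerate}
\item For any $h$, updates take $O(1)$ expected amortized time.
\item For $h\le\log^{O(1)}n$, updates are deterministic. They take $O(1)$ amortized time in a small dictionary and $O(t)$ amortized time in an edge dictionary.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is dynamic perfect hashing~\cite{DKM}.

Pătraşcu and Thorup~\cite{PT} maintain a set of $p$ integers deterministically in linear space, with updates and predecessor queries in $O(1+\log p/\log w)$ time for word size $w$. Appending each value to its key gives the small dictionary of the second item.

If a graph always has arboricity at most $\beta$, an orientation with outdegree $O(\beta)$ can be maintained in linear space and $O(\beta+\log n)$ amortized time per edge update~\cite{BF}. By Lemma~\ref{lem:density} we may take $\beta=2d$. We keep the out-neighbors of each vertex in a small dictionary. A lookup consults the dictionaries of both endpoints.
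\end{proof}

\paragraph{Divisions.}
A \emph{division} of a simple graph is a partition of its edges into subgraphs $P_1,P_2,\ldots$ without isolated vertices, called \emph{pieces}. Its \emph{boundary} $\partial$ is the set of vertices that lie in at least two pieces. Its \emph{boundary size} is $B=\sum_i|V(P_i)\cap\partial|$.

\section{The Data Structure Interface}\label{sec:interface}

We extend the interface of~\cite{HIKLRS}. Let $G_0$ be the initial graph and $G$ the current one. The edges joining two distinct adjacent vertices of $G$ form a \emph{bundle}. One edge of each bundle is its \emph{representative}.

When a contraction unites two bundles, one of their representatives, say $e'$, represents the union. The other one, $e$, is reported in a \emph{directed parallelism} $e\to e'$. If edge weights $\ell$ are supplied, the choice satisfies $\ell(e')\le\ell(e)$. When a representative is deleted, an arbitrary remaining edge of its bundle replaces it. (Always choosing the lightest one would allow us to sort.)

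The updates are as follows.
\begin{itemize}
\item $\op{init}(G_0,\ell)$ builds the structure and reports the initial self-loops and parallelisms. The weights are optional.
\item $\op{contract}(e)$ contracts an edge that is not a self-loop. It returns the new vertex, the new directed parallelisms and the new self-loops.
\item $\op{delete}(e)$ deletes an edge, and $\op{delete}(u)$ deletes a vertex together with its edges.
\end{itemize}
The queries are as follows.
\begin{itemize}
\item $\op{find}(x)$ returns the current vertex containing the initial vertex $x$.
\item $\op{vertices}(e)$ returns the current endpoints of $e$.
\item $\op{edge}(u,v)$, for $u\ne v$, returns the representative of the bundle between $u$ and $v$, or \textbf{nil}.
\item $\op{deg}(u)$ returns the number of vertices other than $u$ that are adjacent to $u$.
\item $\op{neighbors}(u)$ returns an iterator over these vertices and the corresponding representatives.
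\end{itemize}

\begin{theorem}\label{thm:main}
Let $G_0$ be a $K_h$-minor-free graph with $n$ vertices and $m$ edges. It can be maintained in $O(n+m)$ space so that each query and each iterator step takes $O(1)$ worst-case time, and the initialization together with any sequence of updates takes
\begin{enumerate}
\item[(a)] $O(n+m)$ time deterministically, if $h\le\log^c n$ for a constant $c$;
\item[(b)] $O((n+m)\log h)$ expected time, for arbitrary $h$.
\end{enumerate}
The hidden constants depend only on $c$ in (a), and are absolute in (b). The value of $h$ need not be given.
\end{theorem}

\section{Applications}\label{sec:apps}

\paragraph{Union-Find on a Known Graph.}
The first consequence extends the results of~\cite{GT} for trees and of~\cite{Gustedt} for planar graphs.

\begin{corollary}
Let $G$ be a given $K_h$-minor-free graph with $h\le\log^{O(1)}n$. Union-find on $V(G)$, where each union is specified by an edge of $G$, can be solved deterministically with $O(1)$ worst-case time per find and $O(n+m)$ time for preprocessing and all unions. Within the same bound, each union can list the edges between the two united sets.
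\end{corollary}
\begin{proof}
Perform a union by contracting its edge. The other edges between the two sets are the reported self-loops.
\end{proof}

\paragraph{Contracting Heavy Bundles.}
Suppose the edges have nonnegative weights and $\lambda>0$. No cut of weight below $\lambda$ separates the ends of a bundle of total weight at least $\lambda$. Contracting such bundles is a standard reduction for minimum cut~\cite{PR}, and one contraction may enable further ones.

\begin{corollary}
In a $K_h$-minor-free graph with $h\le\log^{O(1)}n$, this reduction can be applied exhaustively in $O(n+m)$ deterministic time.
\end{corollary}
\begin{proof}
Store the weight of each bundle at its representative, and put the representatives of the heavy bundles on a stack. Repeatedly pop an edge, and contract it unless it is already contracted or is a self-loop. For each reported $e\to e'$, add the weight stored at $e$ to that stored at $e'$, and push $e'$ if the sum is at least $\lambda$. There are $O(m)$ pushes.
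\end{proof}

\paragraph{Removing Randomization.}
Every algorithm that uses the adjacency queries of~\cite{HIKLRS} as a black box can now do so deterministically. An example is the contraction-based $5$-coloring algorithm given there. Deterministic linear-time $5$-coloring itself has long been known by other means~\cite{MST}.

\section{Maintaining a Minor-Free Graph Under Contractions}\label{sec:main}

We now prove Theorem~\ref{thm:main}, assuming for the moment that $h$ is known. Most of the work concerns a simple graph that undergoes contractions only. Bundles and deletions are added at the end of Section~\ref{sec:two}.

\subsection{Vertex Merging Data Structures}\label{sec:merge}

A \emph{merging structure} stores a simple graph with edge identifiers. It answers $\op{find}$ and $\op{edge}$, and supports the following operations.
\begin{itemize}
\item $\op{merge}(u,v)$ identifies two distinct vertices, which need not be adjacent. The edge $uv$ is discarded if it exists. For each common neighbor $y$, one of the edges $uy,vy$ is discarded, and the pair (discarded edge, kept edge) is reported as a \emph{collision}. The structure names the new vertex $u$ or $v$. If it chooses $v$, we say that $u$ is merged \emph{into} $v$.
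\item $\op{remove}(u,v)$ discards the edge $uv$.
\item $\op{list}(u)$ returns the edges at $u$ with their other endpoints.
\end{itemize}
Our first implementation also supports $\op{insert}(u,v,e)$. If an edge $e'$ already joins $u$ and $v$, this only reports the collision $(e,e')$. Otherwise it adds $e$ between $u$ and $v$, and we call the insertion \emph{proper}. The following lemma is the usual smaller-to-larger method, as in~\cite{HIKLRS}.

\begin{lemma}\label{lem:basic}
There is a merging structure with insertions that has the following costs, where an operation on an edge dictionary counts as one step. Each $\op{find}$, $\op{edge}$, $\op{insert}$ and $\op{remove}$ takes $O(1)$ steps, and $\op{list}(u)$ takes $O(1+\deg u)$ steps. The initialization and all merges take $O((p+q)\log(p+1))$ steps, where $p$ is the initial number of vertices and $q$ counts the initial edges and the proper insertions. The space is $O(p+q)$. Queries and improper insertions do not update the dictionary.
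\end{lemma}
\begin{proof}
Keep doubly linked adjacency lists, an edge dictionary pointing into them, an array for $\op{find}$, and the list of members of each vertex. Always merge $u$ into $v$ where $|u|\le|v|$. To do so, relabel the members of $u$ and remove all edges at $u$. Then insert each of these edges, other than $uv$, at $v$. Whenever an initial vertex or an end of an edge is moved, the vertex containing it at least doubles in size. So each is moved at most $\log p$ times.
\end{proof}

During a merge, the dictionary holds a subgraph of either the old or the new graph. Hence Lemma~\ref{lem:dict} applies if both are $K_h$-minor-free.

\paragraph{Packed Lists.}
We next remove the logarithmic factor for small graphs. Fix a constant $\gamma$ and let $r=\log^\gamma n$. Let $f$ be the largest power of two with $f\le(\log n)^{1/4}$, and let $D$ be the least integer with $f^D>r$. Then $D=O(1)$. A \emph{label} is a number with $D$ digits in base $f$, so it has $O(\log\log n)$ bits. An \emph{item} is a triple of labels $(x,y,z)$, with \emph{key} $(x,y)$ and \emph{value} $z$. A \emph{block} is a sequence of at most $f^2$ items.

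A block occupies $O(\sqrt{\log n}\log\log n)=o(\log n)$ bits. Any fixed polynomial-time function from $O(1)$ blocks and labels to $O(1)$ blocks can therefore be tabulated in $n^{o(1)}$ time, and then evaluated in constant time. We use a constant number of such tables, shared by all the structures.

A \emph{packed list} stores $k$ items in a linked list of blocks, all full except possibly the last. The following take $O(1+k/f^2)$ time, working one block at a time: rewriting or filtering the items, comparing or combining consecutive items, and appending the list to another one. Two sorted lists of total length $k$ can be merged within the same bound, since the next $f^2$ output items lie among the next $f^2$ items of each list. Mergesort thus takes $O(1+(k/f^2)\log(k+1))$ time (cf.~\cite{AH}). For $k\le\log^{O(1)}n$ this is $O(1+k/f)$.

We write $\oplus$ for bitwise exclusive or.

\begin{lemma}\label{lem:matrix}
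Given the tables, we can deterministically maintain a matrix $A$ whose indices and entries are labels, initially zero, under the following operations.
\begin{itemize}
\item $\op{get}(x,y)$ returns $A(x,y)$, in $O(1)$ worst-case time.
\item $\op{add}(\Lambda)$ sets $A(x,y):=A(x,y)\oplus z$ for every item $(x,y,z)$ of a packed list $\Lambda$.
\item $\op{row}(x)$ returns a packed list of the items $(x,y,A(x,y))$ with $A(x,y)\neq0$.
\end{itemize}
The last two take $O(1+k/f)$ amortized time, where $k$ is the length of the list. The initialization takes $O(1)$ time.
\end{lemma}
\begin{proof}
Read a key as a string of $2D$ digits. We keep a trie over these strings in which each node has either no children or an array of $f$ children. Initially only the root exists. Each node has a \emph{buffer}, which is a block of items with distinct keys, all beginning with the string of the node. The invariant is that $A(x,y)$ is the exclusive or of the values of all stored items with key $(x,y)$. These items lie on one path with at most $2D+1$ nodes, so $\op{get}$ takes constant time.

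The operation $\op{add}$ \emph{pushes} each block of $\Lambda$ to the root. To push a block to a node, unite it with the buffer, and combine items with equal keys into one by $\oplus$. If at most $f^2$ items remain, they form the new buffer. Otherwise the node \emph{overflows}. We then empty its buffer, create its children if they do not exist, and push to each child the items that belong to it, in at most two blocks. A node of depth $2D$ sees only one key and never overflows. The invariant is preserved.

An overflow takes $O(f)$ time, not counting the overflows it causes, and moves more than $f^2$ items one level down. We charge $O(1/f)$ to each of them. An item descends at most $2D$ times, where a combined item continues as one of its constituents. So a credit of $O(1/f)$ per added item pays for all overflows.

For $\op{row}(x)$, follow the path spelled by $x$ as far as it exists. From its buffers at depth less than $D$, take out the items with first coordinate $x$. If the path reaches depth $D$, take out all items in the subtree of that node and destroy its proper descendants. This costs $O(1)$, plus $O(1)$ per destroyed node, which we charge to the overflow that created the node.

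Suppose $K$ items were taken out. Each key occurs at most $2D+1$ times, so $K\le(2D+1)f^D\le\log^{O(1)}n$. Sort these items, combine those with equal keys, and drop those with value zero. This takes $O(1+K/f)$ time, which is covered by a further credit of $O(1/f)$ per item. The $k$ resulting items are the answer. We restore the invariant by passing a copy of them to $\op{add}$ with fresh credits, at amortized cost $O(1+k/f)$.
\end{proof}

\paragraph{A Micro Data Structure.}
The next lemma makes no assumption on the structure of the graph.

\begin{lemma}\label{lem:micro}
Let $\gamma$ be a constant. After $n^{o(1)}$ shared preprocessing, every simple graph with $p$ vertices and $q$ edges, where $p+q\le\log^\gamma n$, has a deterministic merging structure with the following bounds. The queries $\op{find}$ and $\op{edge}$ take $O(1)$ worst-case time, and $\op{list}(u)$ takes $O(1+\deg u)$ amortized time. The initialization and all calls to $\op{merge}$ and $\op{remove}$ take $O(p+q)$ total time.
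\end{lemma}
\begin{proof}
Number the vertices and the edges by nonzero labels. We keep two matrices of Lemma~\ref{lem:matrix}. The entry $A(u,v)=A(v,u)$ is the label of the edge $uv$, or $0$ if there is none. The entry $\Phi(x,x)$ is the name of the current vertex containing the initial vertex $x$. Thus $\op{find}$ and $\op{edge}$ are calls to $\op{get}$, $\op{remove}$ adds two items, and $\op{list}$ unpacks a row. The matrices are filled initially by $O(p+q)$ calls to $\op{add}$.

Each current vertex $v$ also stores a packed list of its members, and its \emph{mass} $\omega(v)=\sum_{x\in v}(1+\deg_0x)$, where $\deg_0$ is the initial degree. The mass bounds both the degree of $v$ and the number of its members. The total mass is $p+2q\le2r$.

Consider $\op{merge}(u,v)$ with $\omega(u)\le\omega(v)$. Call it \emph{lopsided} if $\omega(v)\ge\sqrt f\,\omega(u)$, and \emph{balanced} otherwise. We merge $u$ into $v$ as follows.
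\begin{enumerate}
\item Remove the edge $uv$ if it exists, and compute $R=\op{row}(u)$.
\item Split $R$ into the list $R_1$ of items $(u,y,e)$ with $A(v,y)\ne0$ and the list $R_0$ of the other items. In a lopsided merge, do this by calling $\op{get}(v,y)$ for each item. In a balanced merge, compute $\op{row}(v)$, sort it together with $R$ by the second coordinate, and compare consecutive items.
\item For each $(u,y,e)\in R_1$, report the collision $(e,A(v,y))$.
\item Add to $A$ the items $(u,y,e)$ and $(y,u,e)$ for all $(u,y,e)\in R$. This erases the row and the column of $u$. Then add $(v,y,e)$ and $(y,v,e)$ for all $(u,y,e)\in R_0$.
\item Add to $\Phi$ the items $(x,x,u\oplus v)$ for all members $x$ of $u$. Append these members to the list of $v$, and update $\omega(v)$.
\end{enumerate}
Afterwards both matrices describe the new graph. The lists added in steps 4 and 5 are obtained by rewriting packed lists. Hence steps 1, 4 and 5 take $O(1+\omega(u)/f)$ amortized time. Step 3 takes $O(1)$ time per discarded edge, which is $O(q)$ overall. Step 2 takes $O(\omega(u))$ time in a lopsided merge, and
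\[ O\bigl(1+(\omega(u)+\omega(v))/f\bigr)=O\bigl(1+\omega(u)/\sqrt f\bigr) \]
amortized time in a balanced one.

The additive constants sum to $O(p)$. We charge the rest evenly to the units of mass of $u$. A unit pays $O(1/\sqrt f)$ in a balanced merge, and the mass of its vertex at least doubles. It pays $O(1)$ in a lopsided merge, and the mass of its vertex grows by a factor of at least $\sqrt f$. In total a unit pays
\[ O\left(\frac{\log 2r}{\sqrt f}+\frac{\log 2r}{\log\sqrt f}\right)=O(1), \]
because $\log r=\gamma\log\log n$ and $f=\Theta(\log^{1/4}n)$.
\end{proof}

\subsection{Computing a Division}\label{sec:division}

Let $H$ be a simple $K_h$-minor-free graph with at most $n$ vertices, at most $m$ edges and no isolated vertices. It has at most $2m$ vertices. The time bounds below are expected or deterministic according to which item of Lemma~\ref{lem:dict} is used. All exponents hidden in $t^{O(1)}$ are absolute constants.

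We first break $H$ into small components. As in~\cite{Fre}, we run the separator algorithm on a graph of clusters, which is small enough to absorb its cost.

\begin{lemma}\label{lem:shatter}
In $O(m)$ time we can compute a set $X\subseteq V(H)$ of size $O(m/t^5)$ such that each component of $H-X$ is incident to at most $\mu$ edges of $H$, where $\mu=t^{O(1)}$.
\end{lemma}
\begin{proof}
Let $a$ be the constant of Lemma~\ref{lem:sep}, and put
\[ \tau=t^5,\qquad \sigma=t^{a+1},\qquad \rho=(t^a\sigma\tau^2)^2. \]
Let $Z$ be the set of vertices of degree above $\tau$. Then $|Z|\le 2m/\tau$.

Partition $H-Z$ into connected sets as follows. Start a graph search at an unassigned vertex, visiting unassigned vertices only. Stop when $\sigma$ vertices have been collected, giving a \emph{full} set, or when the search is exhausted earlier, giving a \emph{short} set. Repeat until all vertices are assigned. Each adjacency list is scanned at most once.

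No two short sets are adjacent, since the earlier search would have entered the later set. So a short set is either a component of $H-Z$, which we put aside, or adjacent to a full set, to which we attach it. A full set with its attached short sets is a \emph{cluster}. At most $\sigma\tau$ edges leave a full set. Hence each cluster is connected and has between $\sigma$ and $2\sigma^2\tau$ vertices.

Contract the clusters, and discard self-loops and duplicate edges by radix sort. This gives a simple minor $Q$ of $H$ with $p\le2m/\sigma$ vertices. While $Q$ has a component with more than $\rho$ vertices, remove from it the separator of Lemma~\ref{lem:sep}. The recursion has depth $O(\log n)$, so it takes $O(t^ap\log n)=O(m)$ time.

When a component with $p'$ vertices is split, charge $O(t^a/\sqrt{p'})$ to each of its vertices. The successive values of $p'$ seen by one vertex decrease geometrically and exceed $\rho$. Its total charge is therefore $O(t^a/\sqrt\rho)=O(1/(\sigma\tau^2))$. So $O(m/(\sigma^2\tau^2))$ clusters are removed, and their union $Y$ has $O(m/\tau)$ vertices.

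Let $X=Y\cup Z$. A component of $H-X$ is a set that was put aside or a union of at most $\rho$ clusters. Its vertices have degree at most $\tau$, so $\mu=2\sigma^2\tau^2\rho$ suffices.
\end{proof}

We cannot make each component a piece. In $K_{3,n-3}$, for instance, this would give boundary size $\Theta(m)$ although $|X|=3$.

\begin{lemma}\label{lem:division}
In $O(m)$ time we can compute a division of $H$ with $t^{O(1)}$ edges per piece and boundary size $B=O(m/t^3)$.
\end{lemma}
\begin{proof}
Take $X$ and $\mu$ from Lemma~\ref{lem:shatter}. For a component $C$ of $H-X$, let $E_C$ be the set of edges with an end in $C$, and let $N(C)\subseteq X$ be the set of neighbors of $C$. Then $|N(C)|\le|E_C|\le\mu$, and all these sets can be listed in $O(m)$ time. Each set $E_C$ will lie within one piece, which ensures $\partial\subseteq X$.

Each edge of $H[X]$ becomes a piece of its own. These pieces contribute at most $2d|X|$ to $B$. Each $E_C$ with $N(C)=\emptyset$ also becomes a piece, and contributes nothing.

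\emph{Forming groups.}
We process the other components one by one. We maintain a simple graph $F$ on $X$, initially without edges, and a \emph{level} for each vertex of $X$, initially $0$. A vertex is \emph{overloaded} if more than $4d$ of its neighbors in $F$ have level at least its own. A component $C$ is processed as follows.
\begin{enumerate}
\item Choose $x\in N(C)$ of minimum level, say $i$, and put $C$ in the \emph{group} $(x,i)$.
\item For each $y\in N(C)\setminus\{x\}$, add the edge $xy$ to $F$ unless it is present.
\item While some vertex is overloaded, increase its level by one.
\end{enumerate}

At all times $F$ is a minor of $H$: contracting each processed component into its chosen vertex creates all edges of $F$. By Lemma~\ref{lem:density}, $F[U]$ has at most $d|U|$ edges for every $U\subseteq X$.

Let $X_i$ be the set of vertices of level at least $i$. A vertex has more than $4d$ neighbors in $X_i$ when it enters $X_{i+1}$. This remains true, since edges are never removed and levels never decrease. Summing degrees in $F[X_i]$ gives $4d|X_{i+1}|\le2d|X_i|$ at all times. So no level exceeds $\log n$, and in particular step 3 terminates.

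We store $F$ in adjacency lists and in an edge dictionary. Steps 1 and 2 make $O(m)$ lookups and at most $d|X|$ insertions, each insertion costing $O(t)$. For step 3, every vertex counts its neighbors of equal or higher level, and the overloaded vertices are kept in a list. Adding an edge affects two counters. Raising a level requires one scan of the adjacency list of that vertex. All scans together take $O(d|X|\log n)$ time. The total is $O(m+t^2|X|)=O(m)$.

\emph{Neighborhoods of groups.}
For a nonempty group $(x,i)$, let $W(x,i)$ be the union of the sets $N(C)$ over its components. Every vertex of $W(x,i)\setminus\{x\}$ is adjacent to $x$ in the final graph $F$. Therefore
\begin{equation}\label{eq:sum}
\sum_{(x,i)}|W(x,i)|\le(1+\log n)\sum_{x\in X}(1+\deg_Fx)=O(t^2|X|)=O(m/t^3).
\end{equation}

Now consider the moment just before the last component of the group $(x,i)$ is processed. The vertex $x$ has level $i$ and is not overloaded. Let $y\ne x$ be a neighbor of an earlier component of the group. By step 2, $y$ is adjacent to $x$ in $F$. By step 1, its level was at least $i$ when that component was processed, and so it still is. There are thus at most $4d$ such vertices $y$. The last component has at most $\mu$ neighbors, including $x$. Hence
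\begin{equation}\label{eq:max}
|W(x,i)|\le4d+\mu.
\end{equation}

\emph{Cutting groups into pieces.}
Let $M=(4d+\mu)t^3$. Within each group, collect the sets $E_C$ into a piece until it has at least $M$ edges, and then start a new piece. Every piece has at most $M+\mu=t^{O(1)}$ edges, and its boundary vertices lie in the set $W(x,i)$ of its group.

At most $m/M$ pieces have $M$ or more edges. By~\eqref{eq:max} they contribute at most $m/t^3$ to $B$. Each group has at most one other piece, and by~\eqref{eq:sum} these contribute $O(m/t^3)$.
\end{proof}

\subsection{A Two-Level Data Structure}\label{sec:two}

Let $H$ be obtained from $G_0$ by discarding self-loops, keeping one edge of each bundle, and then discarding isolated vertices. This takes $O(n+m)$ time by radix sort. The discarded vertices never take part in a contraction and are handled trivially.

We build a structure called the \emph{core}. It starts with $H$ and supports $\op{find}$, $\op{edge}$, and $\op{merge}$ for \emph{adjacent} vertices. It is never told about deletions. Let $\overline H$ be the simple graph that it currently represents. Every vertex of $\overline H$ is a connected set in $H$, so $\overline H$ is a minor of $H$. Each edge of $\overline H$ carries the identifier of an edge of $H$ between the corresponding sets.

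Compute the division $P_1,P_2,\ldots$ of Lemma~\ref{lem:division}. Call a vertex of $\overline H$ a \emph{boundary} vertex if it contains an element of $\partial$, and an \emph{interior} vertex otherwise. An interior vertex $u$ is connected and avoids $\partial$. So all edges of $H$ with an end in $u$ belong to one piece $P_i$, the \emph{home} of $u$. It follows that every neighbor of $u$ meets $V(P_i)$, and that adjacent interior vertices have the same home.

\paragraph{The Graph Representation.}
The core consists of a top-level merging structure $\ds_0$ and a merging structure $\ds_i$ for each piece $P_i$. The structure $\ds_0$ is that of Lemma~\ref{lem:basic}. For the pieces we use Lemma~\ref{lem:micro} when $h\le\log^cn$, and Lemma~\ref{lem:basic} otherwise. For part (b) of the theorem we take $c=1$. We maintain the following invariants.
\begin{enumerate}
\item The vertices of $\ds_0$ are the sets $v\cap\partial$, for boundary vertices $v$. The name of a boundary vertex is its name in $\ds_0$.
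\item For $i\ge1$, the vertices of $\ds_i$ are the nonempty sets $v_i=v\cap V(P_i)$, for $v\in V(\overline H)$.
\item Each edge of $\overline H$ is stored exactly once, and no other edges are stored. An edge between boundary vertices is in $\ds_0$. Any other edge is in $\ds_i$, where $P_i$ is the home of an interior end.
\end{enumerate}
Thus $\ds_0$ starts with $H[\partial]$, and $\ds_i$ starts with $P_i$ minus the edges of $H[\partial]$. A vertex is a boundary vertex exactly when its name is in $\partial$.

For each piece, an array $\up_i$ maps $v_i$ to $v$, and a small dictionary $\down_i$ maps each boundary vertex $v$ meeting $V(P_i)$ to $v_i$. Each boundary vertex $v$ has a list $I(v)$ of the pieces it meets. Each initial vertex records one piece containing it and its local number there. Arrays translate local edge numbers into identifiers. All of this is set up in $O(n+m)$ time.

\paragraph{Queries.}
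For $\op{find}(x)$, call $\op{find}$ in the piece recorded for $x$ and apply $\up_i$. Applied to the name of an interior vertex $u$, this also yields its home $P_i$ and the vertex $u_i$.

For $\op{edge}(u,v)$, ask $\ds_0$ if both vertices are boundary vertices. Otherwise let $u$ be interior, with home $P_i$. Look up $v_i$, using $\down_i$ if $v$ is a boundary vertex and the home of $v$ if it is not. Return \textbf{nil} if $v$ does not meet $V(P_i)$, and ask $\ds_i$ otherwise. Both queries take $O(1)$ worst-case time.

\paragraph{Merges.}
Let $u$ and $v$ be adjacent. There are three cases. In each, we update $\up_i$ and $\down_i$ for the vertices involved, at constant amortized cost per piece visited.

\emph{Case 1: both vertices are interior.}
They have the same home $P_i$, and all their edges are in $\ds_i$. We merge $u_i$ and $v_i$ there.

\emph{Case 2: $u$ is interior and $v$ is a boundary vertex.}
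Let $P_i$ be the home of $u$, and call $\op{list}(u_i)$ in $\ds_i$. For each listed edge $e$ leading to a boundary vertex $y\ne v$, remove $e$ from $\ds_i$ and call $\op{insert}(v,y,e)$ in $\ds_0$. Then merge $u_i$ and $v_i$ in $\ds_i$. The new vertex of $\overline H$ is named $v$. The list $I(v)$ does not change, because $v$ already meets $V(P_i)$.

Let $y$ be a common neighbor of $u$ and $v$. If $y$ is a boundary vertex, its collision is reported by the insertion. If $y$ is interior, its home is $P_i$, so the collision is reported by the merge in $\ds_i$.

\emph{Case 3: both are boundary vertices.}
Merge them in $\ds_0$, and suppose it merges $u$ into $v$. For each $i\in I(u)$, look up $v$ in $\down_i$. If it is present, merge $u_i$ and $v_i$ in $\ds_i$. If not, let $u_i$ stand for $v$ from now on, and add $i$ to $I(v)$.

A common boundary neighbor is detected by $\ds_0$. If a common neighbor is interior with home $P_i$, then both $u$ and $v$ meet $V(P_i)$, and it is detected by $\ds_i$.

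In every case the invariants are restored, and exactly one collision is reported for each common neighbor. The next lemma is proved in Section~\ref{sec:time}.

\begin{lemma}\label{lem:time}
The core uses $O(n+m)$ space. Its initialization and all merges take $O(n+m)$ time if $h\le\log^cn$, deterministically or in expectation according to the dictionaries used. For $h>\log n$ they take $O((n+m)\log h)$ expected time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Contractions in $G$ are passed to the core as merges, and deletions are not passed to it. Vertices adjacent in $G$ are then adjacent in $\overline H$, so all these merges are legal.

Each edge of $\overline H$ points to the bundle of $G$ between its ends, or to \textbf{nil} if there is none. A bundle stores its representative and a doubly linked list of its edges. A vertex stores a doubly linked list of its bundles and the length of that list. Edges and bundles know their positions in these lists. The radix sort that builds $H$ also gives the initial bundles, self-loops and parallelisms.

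The query $\op{vertices}(e)$ applies $\op{find}$ to the initial endpoints of $e$. The query $\op{edge}$ asks the core and follows the pointer to the bundle. The queries $\op{deg}$ and $\op{neighbors}$ read the list of the vertex, and obtain each neighbor by applying $\op{vertices}$ to a representative. All take constant worst-case time. In particular, we can find the bundle of a given edge, or unlink a bundle from its two vertices, in constant time.

For $\op{contract}(e)$ with $e=uv$, unlink the bundle of $e$ and report its other edges as self-loops. Merge $u$ and $v$ in the core, and concatenate their lists of bundles. Then consider each collision $(g,g')$. If both edges point to bundles, unlink one bundle, concatenate their edge lists, choose the representative and report the directed parallelism. If exactly one points to a bundle, keep that bundle. In both cases, let $g'$ point to the result.

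To delete an edge that is not a self-loop, take it out of its bundle and replace the representative if necessary. If the bundle becomes empty, unlink it and set the pointer of its core edge to \textbf{nil}. Deleting a self-loop requires no work. To delete a vertex, delete all edges in its bundles.

Outside the core we spend constant time per update, collision, reported self-loop and deleted edge. This is $O(n+m)$ in total, so Lemma~\ref{lem:time} gives both bounds for known $h$. No output depends on the hash functions, so the expected bound also holds when updates are chosen adaptively.

For (a) we can always run the structure with $\lfloor\log^cn\rfloor$ in place of $h$. For (b), Appendix~\ref{app:unknown} removes the need to know $h$.
\end{proof}

\subsection{Running Time Analysis}\label{sec:time}

Case 2 may send $\Theta(m)$ edges to $\ds_0$. We show that few of them are kept. The following lemma generalizes the planar bound of~\cite{HIKLRS}.

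\begin{lemma}\label{lem:top}
The number of initial edges of $\ds_0$ plus the number of proper insertions into $\ds_0$ is at most $d|\partial|$.
\end{lemma}
\begin{proof}
We give a vertex of $H$ an \emph{anchor} in $\partial$ when it first belongs to a boundary vertex. Each element of $\partial$ is its own anchor. When Case 2 merges an interior vertex $u$ with a boundary vertex $v$, choose an edge $xx'$ of $H$ with $x\in u$ and $x'\in v$, and give all of $u$ the anchor of $x'$.

Anchors never change, and a vertex of $H$ lies in the same current vertex as its anchor. Since $u$ is connected, induction shows that the vertices with a given anchor form a connected set in $H$. After the last merge, contract these sets and delete the vertices without an anchor. The result is a minor of $H$ with vertex set $\partial$. By Lemma~\ref{lem:density}, it has at most $d|\partial|$ adjacent pairs.

Map each edge counted by the lemma to the pair of anchors of its ends in $H$. When the edge enters $\ds_0$, these anchors lie in different boundary vertices. So they are distinct, and they are adjacent in the minor. It remains to show that the map is injective.

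Distinct initial edges have distinct pairs, as $H$ is simple. Edges inserted during the same merge lead from $v$ to different boundary vertices, so their pairs are distinct too. Finally, suppose that $\op{insert}(v,y,e)$ is called, and that $e$ has the same pair as an edge $e'$ that was present initially or was inserted during an earlier merge. One anchor of the pair lies in $v$ and the other in $y$. The ends of $e'$ therefore lay in $v$ and $y$ before the current merge. By the third invariant, $\ds_0$ already had an edge $vy$, and the insertion of $e$ is not proper.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
The tables take $n^{o(1)}$ time, and the division takes $O(m)$ time by Lemma~\ref{lem:division}. Recall that $|\partial|\le B=O(m/t^3)$.

\emph{The top level.}
The graph in $\ds_0$ is always a subgraph of $\overline H$ as it is just before or just after the current merge. It is thus $K_h$-minor-free, and each operation on its edge dictionary costs $O(t)$. By Lemmas~\ref{lem:basic} and~\ref{lem:top}, the initialization, the merges and the proper insertions take $O(dB\log n\cdot t)=O(Bt^3)=O(m)$ time.

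\emph{Moving edges.}
Whenever Case 2 lists an edge, one of its ends passes from an interior vertex to a boundary vertex. Each edge is therefore listed at most twice. All calls to $\op{list}$ and $\op{remove}$, and all improper insertions, take $O(m)$ time.

\emph{Visiting pieces.}
The lists $I(\cdot)$ change only by the unions in Case 3. So $|I(u)|$ is at most the number of pairs $(x,i)$ with $x\in u\cap\partial\cap V(P_i)$, and we charge the scan of $I(u)$ to these pairs. There are $B$ such pairs in all. Each is charged at most $\log n$ times, because $\ds_0$ merges $u$ into $v$ only if $|u\cap\partial|\le|v\cap\partial|$. The total is $O(B\log n)=O(m)$.

\emph{The pieces.}
Pieces have no isolated vertices, so $\sum_i(|V(P_i)|+|E(P_i)|)\le3m$. Each piece has size $t^{O(1)}$. If $h\le\log^cn$, this size is at most $\log^\gamma n$ for a constant $\gamma$ depending only on $c$, and Lemma~\ref{lem:micro} gives $O(m)$ time in total. If $h>\log n$, then $\log t=O(\log h)$, and Lemma~\ref{lem:basic} with hashing gives $O(m\log h)$ expected time.

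\emph{Space.}
The structures of Lemma~\ref{lem:basic} and all dictionaries use linear space. The division algorithm and the structures of Lemma~\ref{lem:micro} allocate $O(1)$ words per unit of time, and none during $\op{find}$ and $\op{edge}$. They therefore use $O(m)$ words.
\end{proof}

\appendix

\section{Omitted Proofs}\label{app:unknown}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for unknown $h$]
Put $h_0=\lfloor\log n\rfloor$ and $h_{j+1}=h_j^2$. In stage $j$ we run the core with parameter $h_j$, using hashing for all dictionaries. The pieces use Lemma~\ref{lem:micro} in stage $0$ and Lemma~\ref{lem:basic} afterwards.

A wrong guess cannot produce a wrong answer. If the division algorithm finishes, its pieces obey the size bound by construction. The invariants and the query times of the core hold for every such division. Only the update time and the space depend on the guess being right.

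We count the steps of the initialization and the merges, with each dictionary operation as one step. We also count the memory used, with $O(1)$ words per dictionary entry. A stage is abandoned if Lemma~\ref{lem:sep} reports a minor, or if either count exceeds the bound proved for $K_{h_j}$-minor-free graphs. We then discard the core, start stage $j+1$, and replay the merges requested so far. Each merge is recorded as a pair of initial vertices.

The new core may choose different vertex names and keep different edges. A name known to the user is an initial vertex inside the current vertex, so $\op{find}$ converts it to the new name, and an array converts back. Each bundle is attached to its new core edge by one $\op{edge}$ query. We do this before repeating the interrupted merge, if there is one. It costs $O(n+m)$ time per stage.

Stage $0$ takes $O(n+m)$ expected time, and stage $j\ge1$ takes $O((n+m)\log h_j)$ expected time. Stage $j\ge1$ is reached only if $h_{j-1}<h$, in which case $\log h_j<2\log h$. Since $\log h_j$ doubles from one stage to the next, the total is $O((n+m)\log h)$.
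\end{proof}

\end{document}
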